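\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\ii}{{\rm i}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\la}{\langle n\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\upml}{u^{\rm PML}}

\title{A short proof of the convergence of the PML method for biharmonic wave scattering in periodic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the perfectly matched layer (PML) approximation of flexural wave scattering by a periodic row of clamped cavities in a thin plate. A short proof is given of the theorem of Bao, Li, and Yuan that, outside a discrete set of wavenumbers, the PML problem is well-posed and its solution converges exponentially. The error in the transparent boundary condition is expressed by a single identity for $2\times2$ matrices, and the theorem follows from a Neumann series. The discreteness of the exceptional set is proved in full. In one range of parameters an exponent in the original statement has to be corrected, and an example shows that the correction is necessary.
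\end{abstract}

\section{Introduction}

Time-harmonic bending waves in a Kirchhoff--Love plate obey the biharmonic wave equation $\Delta^2u-\kappa^4u=0$. Their diffraction by periodic rows of holes or pins is the basic mechanism in platonic crystals \cite{EP}. Any computation of such waves by a volume method has to cut off the infinite plate.

One way to do so is a transparent boundary condition (TBC), which is exact but nonlocal. TBCs for plates were studied in \cite{BCF} for a strip and in \cite{YLYZ} for a periodic structure. Another way is B\'erenger's perfectly matched layer (PML) \cite{Ber}. For Helmholtz gratings, Chen and Wu \cite{CW} analyzed the PML by turning the layer into a second TBC and comparing the two Dirichlet-to-Neumann (DtN) operators mode by mode. This scheme was carried over to elastic gratings in \cite{JLLZ}.

For the biharmonic wave equation, well-posedness and exponential convergence of the PML problem are the main result of Bao, Li, and Yuan \cite[Theorem 2]{BLY}. They solve a $4\times4$ system in each layer, write out the eight resulting DtN symbols, and estimate the symbols through their dominant terms. They also establish a G\r{a}rding inequality for each of the two variational problems. Li and Yuan \cite{LY} later obtained exponential convergence by studying an auxiliary problem in the layer, and developed mixed finite element methods for the PML problem.

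In this paper, we keep the comparison scheme of \cite{CW,BLY} but never compute the entries of the PML symbols. A mode in the layer is an outgoing wave plus the mirror image of another outgoing wave. This gives in a few lines the identity
\begin{equation}\label{key}
\hat T-T=(T+STS)\,Q\,(I-Q)^{-1},\qquad Q=(Se^{LG})^2,\qquad S=\diag(1,-1).
\end{equation}
Here $T$ and $\hat T$ are the exact and the PML symbols, $L$ is the complex thickness of the layer, and the $2\times2$ matrix $e^{LG}$ carries an outgoing wave across it. Since $Q$ is exponentially small, crude polynomial bounds on the other factors suffice, and the PML problem is a small perturbation of the scattering problem. The latter is in turn a compact perturbation of the static problem $\kappa=0$, so no G\r{a}rding inequality has to be derived. Identity \eqref{key} is a matrix version of the scalar formula $\coth z-1=2e^{-2z}/(1-e^{-2z})$ that underlies \cite{CW}, and reflection matrices for flexural waves are classical in beam theory \cite{Mace}.

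Two points go beyond \cite{BLY}. First, the Fredholm alternative invoked there does not by itself make the exceptional wavenumbers discrete. We prove that they are by analytic Fredholm theory, as is customary for Helmholtz gratings \cite{ES,HRZZ}. Second, the rate in \cite{BLY} contains the decay constant $\gamma_0$ of the mode $n=0$, where the smallest constant $\min_n\gamma_n$ is needed. We prove the theorem with the latter. The two rates are equal except in an explicit range of parameters, and in that range we give a counterexample to the rate as printed.

Sections \ref{S2} and \ref{S3} set up the problem and its TBC. Section \ref{S4} treats the exact variational problem. Section \ref{S5} contains the proofs of \eqref{key} and of the main theorem, followed by the counterexample. Section \ref{S6} concludes the paper.

\section{Problem formulation}\label{S2}

We work in the setting of \cite{BLY}. Let $R=(0,\Lambda)\times(h_2,h_1)$, with top side $\Gamma_1$ and bottom side $\Gamma_2$. The cavity $\Omega_c$ is a nonempty open set with Lipschitz boundary $\Gamma_c$ and closure in $R$, and $\Omega=R\setminus\overline{\Omega_c}$. The Poisson ratio $\mu\in[0,1)$ and the angle $\theta\in(-\pi/2,\pi/2)$ are fixed. For a wavenumber $\kappa>0$, the incident wave is
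\[
u^i=e^{\ii(\alpha x_1-\beta x_2)},\qquad \alpha=\kappa\sin\theta,\quad \beta=\kappa\cos\theta .
\]
The total field $u$ is quasi-periodic, that is, $e^{-\ii\alpha x_1}u$ has period $\Lambda$ in $x_1$. It satisfies
\[
\Delta^2u-\kappa^4u=0\quad\text{outside the cavities},\qquad u=\partial_\nu u=0\quad\text{on }\Gamma_c .
\]
The fields $u-u^i$ above $\Gamma_1$ and $u$ below $\Gamma_2$ are required to be outgoing, in the sense of Section \ref{S3}.

For $n\in\mathbb Z$, put $\la=1+|n|$ and
\[
\alpha_n=\alpha+\frac{2\pi n}{\Lambda},\qquad \beta_n=(\kappa^2-\alpha_n^2)^{1/2},\qquad \lambda_n=-\ii\beta_n,\qquad \gamma_n=(\kappa^2+\alpha_n^2)^{1/2},
\]
where $\beta_n$ is nonnegative or positive imaginary. A wavenumber is \emph{resonant} if some $\beta_n$ vanishes. Since $|\sin\theta|<1$, a bounded interval contains only finitely many resonant wavenumbers. As in \cite{BLY}, they are excluded from the scattering problem.

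Let $H^2_{\rm qp}(\Omega)$ consist of the functions whose quasi-periodic extension is locally in $H^2$, and let $H^2_{{\rm qp},\Gamma_c}(\Omega)$ be the subspace on which $v=\partial_\nu v=0$ on $\Gamma_c$. We write $\|\cdot\|$ for the norm of $H^2(\Omega)$. Denote by $\bs v_k^{(n)}\in\mathbb C^2$ the coefficient of $e^{\ii\alpha_nx_1}$ in the Fourier series of $(v,\partial_\nu v)^\top$ on $\Gamma_k$, where $\nu$ is the outward normal. A family $B=(B_n^{(k)})$ of $2\times2$ matrices defines the boundary form
\[
[B](u,v)=\Lambda\sum_{k=1}^2\sum_{n\in\mathbb Z}B_n^{(k)}\bs u_k^{(n)}\cdot\overline{\bs v_k^{(n)}} .
\]
The traces $(v,\partial_\nu v)$ are bounded in $H^{3/2}(\Gamma_k)\times H^{1/2}(\Gamma_k)$ by a multiple of $\|v\|$. Hence
\begin{equation}\label{trace}
|[B](u,v)|\lesssim\sup_{k,n}\big|W_nB_n^{(k)}W_n\big|\,\|u\|\,\|v\|,\qquad W_n=\diag\big(\la^{-3/2},\la^{-1/2}\big).
\end{equation}
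The constants implied by $\lesssim$ may depend on $\kappa$, $\theta$, $\mu$, and the geometry, but not on $n$ or on the PML parameters.

\section{Transparent boundary conditions}\label{S3}

Let $t$ be the distance from $\Gamma_k$, measured away from $\Omega$. In this variable the two sides are described by the same formulas. We drop the index $n$ from $\lambda_n$ and $\gamma_n$ when a single mode is considered. The mode $y(t)e^{\ii\alpha_nx_1}$ solves the biharmonic wave equation exactly when
\begin{equation}\label{ode}
(\partial_t^2-\lambda^2)(\partial_t^2-\gamma^2)y=0 .
\end{equation}
It is \emph{outgoing} if $y$ is a combination of $e^{-\lambda t}$ and $e^{-\gamma t}$. In that case $\bs y=(y,y')^\top$ satisfies
\begin{equation}\label{G}
\bs y(t)=e^{tG}\bs y(0),\qquad G=\begin{bmatrix}0&1\\-\lambda\gamma&-(\lambda+\gamma)\end{bmatrix}.
\end{equation}
The transverse force and the bending moment of the mode on $\Gamma_k$ form the vector
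\begin{equation}\label{B}
\mathcal By=\begin{bmatrix}(2-\mu)\alpha_n^2y'(0)-y'''(0)\\ y''(0)-\mu\alpha_n^2y(0)\end{bmatrix}.
\end{equation}
For an outgoing mode, \eqref{G} and $\lambda^2+\gamma^2=2\alpha_n^2$ give $y''=-\lambda\gamma y-(\lambda+\gamma)y'$ and $y'''=\lambda\gamma(\lambda+\gamma)y+(2\alpha_n^2+\lambda\gamma)y'$. This yields the TBC of \cite{BLY}:
\begin{equation}\label{T}
\mathcal By=T_n\bs y(0),\qquad
T_n=-\begin{bmatrix}\lambda\gamma(\lambda+\gamma)&\mu\alpha_n^2+\lambda\gamma\\ \mu\alpha_n^2+\lambda\gamma&\lambda+\gamma\end{bmatrix}.
\end{equation}
The matrix $T_n=T_n(\kappa)$ is defined for every $\kappa\geq0$, and $W_nT_nW_n$ is bounded in $n$.

\section{The variational problem}\label{S4}

On $\Gamma_1$ the incident wave is the mode $n=0$ with profile $y^i(t)=e^{-\ii\beta(h_1+t)}$. The variational form of the scattering problem is to find $u\in H^2_{{\rm qp},\Gamma_c}(\Omega)$ with
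\begin{equation}\label{VP}
a(u,v)=\ell(v)\qquad\forall\,v\in H^2_{{\rm qp},\Gamma_c}(\Omega),
\end{equation}
where\footnote{The right-hand side is derived in the same way in \cite{BLY}. The closed form printed there for its first component has $\alpha^2$ in place of $\gamma_0^2$; we do not use that form.}
\begin{align}
a(u,v)&=\int_\Omega\Big[\mu\Delta u\Delta\bar v+(1-\mu)\sum_{i,j=1}^2\partial_i\partial_ju\,\partial_i\partial_j\bar v-\kappa^4u\bar v\Big]{\rm d}x-[T](u,v),\label{a}\\
\ell(v)&=\Lambda\big(\mathcal By^i-T_0\,\bs y^i(0)\big)\cdot\overline{\bs v_1^{(0)}} .\label{ell}
\end{align}

In order to vary $\kappa$, we factor $e^{\ii\alpha x_1}$ out of $u$ and $v$. This turns $a$ into a form $a_\kappa$ on the fixed space $X$ of periodic $H^2$ functions clamped on $\Gamma_c$. The only change in \eqref{a} is that $\partial_1$ becomes $\partial_1+\ii\kappa\sin\theta$. At $\kappa=0$ we have $\lambda_n=\gamma_n=|\alpha_n|=:r$, and so
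\[
-T_n(0)=\begin{bmatrix}2r^3&(1+\mu)r^2\\(1+\mu)r^2&2r\end{bmatrix}
\]
is positive semidefinite. Poincar\'e's inequality applies to $v$ and to $\nabla v$, since both vanish on $\Gamma_c$, and gives $a_0(v,v)\gtrsim\|v\|^2$. We may therefore take $a_0$ as the inner product of $X$. Then $a_\kappa$ is represented by an operator $I+K(\kappa)$ with $K(0)=0$.

\begin{lemma}\label{LK}
The operator $K(\kappa)$ is compact and is continuous in norm for $\kappa\geq0$. For each $\kappa_*>0$, the function $\zeta\mapsto K(\kappa_*+\zeta^2)$, defined for small $\zeta\in[0,\infty)\cup\ii[0,\infty)$, extends to a holomorphic function with compact values on a disc about $0$.
\end{lemma}

\begin{proof}
The volume part of $a_\kappa-a_0$ is a polynomial in $\kappa$. Each of its terms has at most one derivative on one of the two arguments, so it is compact by Rellich's theorem.

Let $\kappa$ range over a bounded subset of $\mathbb C$. For large $|n|$, the principal roots $\lambda_n=(\alpha_n^2-\kappa^2)^{1/2}$ and $\gamma_n=(\alpha_n^2+\kappa^2)^{1/2}$ are holomorphic in $\kappa$, and uniformly
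\begin{equation}\label{asym}
\lambda_n=2\pi|n|/\Lambda+O(1),\qquad\gamma_n=2\pi|n|/\Lambda+O(1).
\end{equation}
Thus $W_n(T_n(\kappa)-T_n(0))W_n=O(1/|n|)$. By \eqref{trace}, the boundary part of $K$ is a series of finite-rank operators that converges uniformly in norm.

It remains to examine finitely many $\beta_n$ and $\gamma_n$. They are continuous for $\kappa\geq0$. They are also holomorphic near $\kappa_*$, except for those $\beta_n$ that vanish at $\kappa_*$. For these, the derivative of $\beta_n^2$ at $\kappa_*$ is $2\kappa_*-2\alpha_n\sin\theta$, which is positive because $|\alpha_n|=\kappa_*$. Hence $\beta_n^2=(\kappa-\kappa_*)c(\kappa)$ with $c$ holomorphic and $c(\kappa_*)>0$. The holomorphic function $\zeta\,c(\kappa_*+\zeta^2)^{1/2}$ equals $\beta_n$ on both half-axes.
\end{proof}

The next lemma is the analytic Fredholm theorem; see \cite[Theorem VI.14]{RS1} for the holomorphic case and \cite[Theorem XIII.13]{RS4} for the meromorphic one. Poles will occur only in Corollary \ref{Cor}.

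\begin{lemma}\label{LF}
Let $F$ be a meromorphic function on a disc $D$ whose values are compact operators on a Hilbert space and whose principal parts have coefficients of finite rank. Then $I+F(\zeta)$ is invertible either at no point of $D$, or everywhere outside a set with no accumulation point in $D$.
\end{lemma}

\begin{theorem}\label{T1}
There is a set $\mathcal E\subset(0,\infty)$, containing the resonant wavenumbers and finite in every bounded interval, such that $I+K(\kappa)$ is invertible for $\kappa\notin\mathcal E$. For these $\kappa$, problem \eqref{VP} has a unique solution, and $\|u\|\lesssim\|u^i\|$.
\end{theorem}

\begin{proof}
Call $\kappa_*>0$ \emph{regular} if $I+K(\kappa)$ is invertible for all real $\kappa\neq\kappa_*$ near $\kappa_*$, and \emph{singular} if it is invertible for none of them. By Lemmas \ref{LK} and \ref{LF}, every point is of exactly one kind. The points of each kind form an open set, so all points of $(0,\infty)$ are of the same kind. Since $K(\kappa)\to0$ as $\kappa\to0$, the operator $I+K(\kappa)$ is invertible for all small $\kappa$. Thus every point is regular, and the points of non-invertibility do not accumulate in $[0,\infty)$. Adding the resonant wavenumbers to them gives $\mathcal E$. The bound on $u$ follows from $|\ell(v)|\lesssim\|u^i\|\|v\|$.
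\end{proof}

\section{The PML problem}\label{S5}

\subsection{The PML formulation}

Attach a layer of thickness $\delta_k$ to $\Gamma_k$, and put $\delta=\min\{\delta_1,\delta_2\}$. Given $\sigma_0>0$ and an integer $m\geq2$, the PML replaces the distance $d\in[0,\delta_k]$ from $\Gamma_k$ by the complex distance
\[
t=\int_0^d\big(1+\ii\sigma_0(s/\delta_k)^m\big)\,{\rm d}s .
\]
The outer boundary of the layer corresponds to
\[
t=L_k=(1+\ii\sigma)\delta_k,\qquad \sigma=\frac{\sigma_0}{m+1}.
\]
The scattered field in the upper layer and the total field in the lower layer solve the stretched equation and are clamped on the outer boundary. Each of their Fourier modes is therefore a solution of \eqref{ode}, entire in $t$, with $\bs y(L_k)=0$. If such a solution is uniquely determined by an arbitrary value of $\bs y(0)$, the DtN symbol of the layer is defined by
\[
\mathcal By=\hat T_n^{(k)}\bs y(0).
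\]
Let $\hat a$ and $\hat\ell$ be obtained from \eqref{a} and \eqref{ell} by using $\hat T_n^{(k)}$ in place of $T_n$ on $\Gamma_k$. The PML problem of \cite{BLY} is to find $\upml\in H^2_{{\rm qp},\Gamma_c}(\Omega)$ with
\begin{equation}\label{PML}
\hat a(\upml,v)=\hat\ell(v)\qquad\forall\,v\in H^2_{{\rm qp},\Gamma_c}(\Omega).
\end{equation}

\subsection{TBC for the PML problem}

Let $\kappa$ be nonresonant. We write $E_n^{(k)}=\hat T_n^{(k)}-T_n$, $S=\diag(1,-1)$, and $L=L_k$.

\begin{lemma}\label{LQ}
Let $Q=(Se^{LG})^2$. The symbol $\hat T_n^{(k)}$ is defined if and only if $I-Q$ is invertible, and then
\[
E_n^{(k)}=(T_n+ST_nS)\,Q\,(I-Q)^{-1}.
\]
\end{lemma}

\begin{proof}
The numbers $\pm\lambda,\pm\gamma$ are distinct. So every solution of \eqref{ode} is uniquely of the form $y(t)=p(t)+q(-t)$ with $p$ and $q$ outgoing. Let $\bs p$ and $\bs q$ be the values of $(p,p')^\top$ and $(q,q')^\top$ at $0$. By \eqref{G},
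\[
\bs y(t)=e^{tG}\bs p+Se^{-tG}\bs q .
\]
Hence $\bs y(L)=0$ is equivalent to $\bs q=-SQ\bs p$, in which case $\bs y(0)=(I-Q)\bs p$. This proves the first claim. The reflection $t\mapsto-t$ changes the sign of the first entry of \eqref{B} and preserves the second. Therefore
\[
\mathcal By=T_n\bs p-ST_n\bs q=(T_n+ST_nSQ)\bs p=T_n\bs y(0)+(T_n+ST_nS)Q\bs p ,
\]
and we substitute $\bs p=(I-Q)^{-1}\bs y(0)$.
\end{proof}

Define
\[
\Delta^-=\min_{|\alpha_n|<\kappa}\beta_n,\qquad \Delta^+=\min_{|\alpha_n|>\kappa}|\beta_n|,\qquad \gamma_*=\min_{n\in\mathbb Z}\gamma_n,
\]
and
\begin{equation}\label{Theta}
\Theta=\max\big\{e^{-2\delta\sigma\Delta^-},\ e^{-2\delta\gamma_*},\ e^{-2\delta\Delta^+}\big\}.
\end{equation}

\begin{lemma}\label{LE}
If $\delta\geq1$ and $\Theta$ is sufficiently small, then all the symbols $\hat T_n^{(k)}$ are defined, and $|E_n^{(k)}|\lesssim\Theta$.
\end{lemma}

\begin{proof}
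The eigenvalues of $G$ are $-\lambda$ and $-\gamma$, so
\begin{equation}\label{exp}
e^{LG}=\frac{e^{-\lambda L}(G+\gamma I)-e^{-\gamma L}(G+\lambda I)}{\gamma-\lambda},\qquad \frac1{\gamma-\lambda}=\frac{\gamma+\lambda}{2\kappa^2}.
\end{equation}
Since $|G|\lesssim\la^2$, we get $|Q|\lesssim\la^6\varepsilon_n$, where $\varepsilon_n=\max\{|e^{-2\lambda L}|,|e^{-2\gamma L}|\}$. Now $|e^{-2\gamma L}|=e^{-2\delta_k\gamma_n}$, while $|e^{-2\lambda L}|$ equals $e^{-2\delta_k\sigma\beta_n}$ for $|\alpha_n|<\kappa$ and $e^{-2\delta_k|\beta_n|}$ for $|\alpha_n|>\kappa$. Thus $\varepsilon_n\leq\Theta$ for every $n$. For all but finitely many $n$ we have $2\Delta^+\leq\lambda_n<\gamma_n$, and then $\varepsilon_n\leq e^{-2\delta\lambda_n}\leq\Theta e^{-\lambda_n}$. By \eqref{asym}, it follows that $|Q|\lesssim\la^{-3}\Theta$. For small $\Theta$ this gives $|Q|\leq1/2$ for all $n$ and $k$. Lemma \ref{LQ} and the bound $|T_n|\lesssim\la^3$ finish the proof.
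\end{proof}

\subsection{Convergence analysis}

\begin{theorem}\label{T2}
Let $\kappa$ lie outside the discrete set $\mathcal E$ of Theorem \ref{T1}. There are constants $c,C>0$, independent of $\delta_1,\delta_2,\sigma_0$, and $m$, with the following property. If $\delta\geq1$ and $\Theta\leq c$, in particular if the layers are sufficiently thick, then the PML problem \eqref{PML} has a unique solution, and
\begin{equation}\label{est}
\|u-\upml\|_{H^2(\Omega)}\leq C\,\Theta\,\|u^i\|_{H^2(\Omega)} .
\end{equation}
\end{theorem}

\begin{proof}
We have $\hat a=a-[E]$. The operator of $a$ is invertible by Theorem \ref{T1}, and the form $[E]$ has norm $\lesssim\Theta$ by Lemma \ref{LE} and \eqref{trace}. For small $\Theta$, the Neumann series shows that the operator of $\hat a$ is invertible, with an inverse bounded independently of the PML parameters. Hence \eqref{PML} is uniquely solvable. Subtracting \eqref{VP} from \eqref{PML}, we find
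\begin{equation}\label{err}
\hat a(\upml-u,v)=[E](u,v)-\Lambda E_0^{(1)}\bs y^i(0)\cdot\overline{\bs v_1^{(0)}} .
\end{equation}
The right-hand side is $\lesssim\Theta(\|u\|+\|u^i\|)\|v\|\lesssim\Theta\|u^i\|\|v\|$, which proves \eqref{est}.
\end{proof}

In Theorem \ref{T2} the wavenumber is chosen before the layers. The solvability statement of \cite{BLY} can also be read with the layers chosen first, and it holds in that order as well.

\begin{corollary}\label{Cor}
Given $\sigma_0$ and $m$, there is a number $\delta_*$, independent of $\kappa$, such that for any fixed $\delta_1,\delta_2\geq\delta_*$ problem \eqref{PML} is uniquely solvable for all $\kappa$ outside a discrete subset of $(0,\infty)$.
\end{corollary}

\begin{proof}
Take for $\delta_*$ a thickness beyond which Theorem \ref{T2} applies at one fixed $\kappa_1\notin\mathcal E$. We repeat the proof of Theorem \ref{T1} for $\hat a$. Near $\kappa_*>0$, the matrices $Q$ are holomorphic in the variable $\zeta$ of Lemma \ref{LK}. By \eqref{asym} and \eqref{exp}, they decay exponentially in $|n|$, uniformly on a small disc. If some $\det(I-Q)$ vanishes identically, then \eqref{PML} is undefined near $\kappa_*$, and we count $\kappa_*$ as singular. Otherwise, by Lemma \ref{LQ}, the operator of $[E]$ is compact and meromorphic in $\zeta$. Its poles come from finitely many modes, so Lemma \ref{LF} applies. Again every point is regular or singular. Since $\kappa_1$ is regular, all points are.
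\end{proof}

\subsection{The convergence rate}

The rate printed in \cite{BLY}, which we denote by $\Theta_0$, is \eqref{Theta} with $\gamma_0=(\kappa^2+\alpha^2)^{1/2}$ in place of $\gamma_*$. We have $\Theta=\Theta_0$ unless
\begin{equation}\label{range}
\gamma_*<\min\{\gamma_0,\ \sigma\Delta^-,\ \Delta^+\}.
\end{equation}
In particular, the rates agree if $|\alpha|\leq\pi/\Lambda$. They also agree if $\sigma_0\leq m+1$, because $\Delta^-\leq\kappa\leq\gamma_*$. The following example, which plays no part in the proof above, shows that \eqref{est} with $\Theta_0$ can fail in the range \eqref{range}, and on a whole interval of wavenumbers. It uses the explicit solution for a row of pins \cite{EP} and the usual Galerkin argument for compact perturbations \cite{Sch}.

\begin{proposition}
Let $\Lambda=2\pi$, $\sin\theta=6/7$, $m=2$, $\sigma_0=9$, and $\delta_1=\delta_2=\delta$. There are a circular cavity and an interval of wavenumbers, disjoint from $\mathcal E$, on which $\|u-\upml\|/\Theta_0\to\infty$ as $\delta\to\infty$.
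\end{proposition}

\begin{proof}
At $\kappa=0.7$ we have $\alpha_n=0.6+n$ and $\sigma=3$, so
\[
\gamma_*^2=\gamma_{-1}^2=0.65,\qquad\gamma_0^2=0.85,\qquad(\sigma\Delta^-)^2=1.17,\qquad(\Delta^+)^2=1.47 .
\]
Hence, for all nearby $\kappa$, we have $\gamma_{-1}<\gamma_0<\sigma\Delta^-$ and $\Theta_0=e^{-2\delta\gamma_0}$. Below, $\lambda,\gamma,G,T$ refer to the propagating mode $n=-1$. The matrix $P=(G+\lambda I)/(\lambda-\gamma)$ projects the data of an outgoing mode onto its $e^{-\gamma t}$ component.

\emph{Step 1: a lower bound.} Suppose that $\kappa\notin\mathcal E$ and $P\bs u_2^{(-1)}\neq0$. Testing \eqref{err} with functions $\chi(x_2)e^{\ii\alpha_{-1}x_1}$ supported near $\Gamma_2$ gives
\[
|E_{-1}^{(2)}\bs u_2^{(-1)}|\lesssim\|u-\upml\| .
\]
As $\delta\to\infty$, \eqref{exp} shows that $e^{\gamma L}e^{LG}\to P$. The matrix $SP$ has rank one and trace $\tau=(\lambda+\gamma)/(\lambda-\gamma)\neq0$, so $(SP)^2=\tau SP$. By Lemma \ref{LQ},
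\[
e^{2\gamma L}E_{-1}^{(2)}\to\tau(T+STS)SP .
\]
Since $T+STS=-2(\lambda+\gamma)\diag(\lambda\gamma,1)$ is invertible, $\|u-\upml\|\gtrsim e^{-2\delta\gamma_{-1}}$ for large $\delta$. This gives the claimed divergence. The two suppositions are open conditions on $\kappa$ by Lemma \ref{LK}. It is therefore enough to find a disc for which they hold at $\kappa=0.7$.

\emph{Step 2: a row of pins.} Consider $a$ and $\ell$ on $H^2_{\rm qp}(R)$, with no cavity, and fix $z\in R$. By the proof of Lemma \ref{LK}, $a$ is the sum of an equivalent inner product and a compact form. A mode that is outgoing at both ends vanishes, so the operator of $a$ is invertible. The solution of $a(\cdot,v)=\ell(v)$ is $u^i$. Solving mode by mode, we find that the solution of $a(\Phi,v)=\overline{v(z)}$ is
\[
\Phi(x)=\frac1{4\kappa^2\Lambda}\sum_{n\in\mathbb Z}e^{\ii\alpha_n(x_1-z_1)}\Big(\frac{e^{-\lambda_n|x_2-z_2|}}{\lambda_n}-\frac{e^{-\gamma_n|x_2-z_2|}}{\gamma_n}\Big).
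\]
Note that $\operatorname{Im}\Phi(z)=(4\kappa^2\Lambda)^{-1}\sum_{|\alpha_n|<\kappa}\beta_n^{-1}>0$. Let $V_0=\{v\in H^2_{\rm qp}(R):v(z)=0\}$. The solutions of \eqref{VP} posed on $V_0$ are the functions of the form $u^i+b\Phi$, $b\in\mathbb C$, that vanish at $z$. There is exactly one, with $b=-u^i(z)/\Phi(z)\neq0$, and it satisfies $P\bs u_2^{(-1)}\neq0$.

\emph{Step 3: small discs.} Let $V_r\subset V_0$ consist of the functions that vanish on the disc of radius $r$ about $z$. This is the space $H^2_{{\rm qp},\Gamma_c}(\Omega)$ for that cavity. A bounded functional that annihilates every $V_r$ is an $H^{-2}$ distribution supported at $z$. In two dimensions it must be a multiple of the Dirac mass, so it annihilates $V_0$. Hence the orthogonal projections $\Pi_r:V_0\to V_r$, for the inner product of Step 2, tend strongly to $I$ as $r\to0$. Write the problem on $V_0$ as $(I+J)u=f$, with $J$ compact and $I+J$ invertible. The problem on $V_r$ is then $(I+\Pi_rJ)u_r=\Pi_rf$, and $\Pi_rJ\to J$ in norm. For small $r$ it is uniquely solvable, and $u_r\to u$ in $H^2(R)$. Both suppositions of Step 1 thus hold for every sufficiently small disc.
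\end{proof}

\section{Conclusion}\label{S6}

We have shown that the well-posedness and exponential convergence of the PML method for periodic biharmonic wave scattering follow from one reflection identity and a Neumann series, once the exact problem is known to be well-posed. That in turn holds outside a discrete set of wavenumbers, by continuation from the static problem. The convergence rate is governed by the least damped mode in the layer, which for oblique incidence need not be the mode of the incident wave.

\end{document}
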